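\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Discussion}[Theorem]{Notation and Discussion}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\core}{\operatorname{core}}
\newcommand{\mono}{\operatorname{mono}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

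\title{The core of a monomial ideal and its Newton polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal of analytic spread $\ell$ that satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. We show that the core of $I$ is the largest monomial ideal in a general minimal reduction, and we compute it from the faces of the Newton polyhedron in every characteristic. As an application we prove the conjecture of Fouli, Monta\~no, Polini and Ulrich on lex-segment ideals. For arbitrary monomial ideals we show that no finite set of reductions need determine the core.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the core of a large class of monomial ideals. A \emph{reduction} of an ideal $I$ is a subideal $J$ with $JI^r=I^{r+1}$ for some $r$. Following Rees and Sally \cite{RS}, one writes $\core(I)$ for the intersection of all such $J$. Let $R=k[x_1,\ldots,x_d]$ be a polynomial ring over an infinite field, with homogeneous maximal ideal $\m$. If $I$ is monomial, then so is $\core(I)$. Hence the core lies in $\mono(K)$, the largest monomial subideal of $K$, for each reduction $K$.

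Polini, Ulrich and Vitulli \cite[3.6]{PUV} proved that $\core(I)=\mono(K)$ when $I$ is zero-dimensional and $K$ is a general locally minimal reduction. Fouli, Monta\~no, Polini and Ulrich \cite[Section 4]{FMPU} extended this to ideals that satisfy $G_d$ and are weakly $(d-2)$-residually $S_2$. These conditions force the analytic spread $\ell$ to equal $d$, unless $I$ has no proper reduction. Both papers rest on a theorem of Corso, Polini and Ulrich \cite[4.5]{CPU} about ideals in local rings that satisfy $G_\ell$ and are weakly $(\ell-1)$-residually $S_2$. Whether these local hypotheses suffice in the graded setting is asked in \cite[Section 3]{FMPU}.

In Section 3 we show that less is needed for monomial ideals. We prove that
\[\core(I)=\mono(K)\]
whenever $I_\m$ satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$ (Theorem~\ref{main}). Here $\ell$ is arbitrary and $K$ is defined by $\ell$ general elements. For instance, the theorem covers every generic complete intersection of analytic deviation one, with no condition on depth.

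The idea is to embed the modules $I/J$, for all minimal reductions $J$, into one cohomology module of the blowup that does not depend on $J$. The embedding comes from a Koszul complex on the blowup, a device used by Lipman \cite{L} and by Hyry and Smith \cite{HyS}. The vanishing that makes it injective is proved in Section 2.

The equality $\core(I)=\mono(K)$ still involves general elements. As noted in \cite{FMPU}, a description of the core by Newton polyhedra has been missing even in dimension zero. We give one in Section 4, for all the ideals above and in every characteristic (Theorem~\ref{formula}). Suppose for example that $I$ is zero-dimensional. For each compact facet $F$ of its Newton polyhedron, let $\gamma_F$ be the sum of $d$ suitable exponents on $F$. Then
\[\core(I)=\bigcap_F\,(x_1^{q\gamma_{F,1}},\ldots,x_d^{q\gamma_{F,d}}):I(q)\qquad\text{for } q\gg0 .\]
In characteristic zero, $I(q)=I^{d(q-1)}$. In characteristic $p$, one takes $q=p^e$ and $I(q)=\prod_{i<e}(I^{d(p-1)})^{[p^i]}$. Only monomial ideals occur in this formula.

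The colon formulas of \cite{PU,HT,FPU}, by contrast, involve a reduction, and they restrict the characteristic or the special fiber ring. In characteristic zero our zero-dimensional formula is closely related to the expression of the core through a canonical module \cite{PU}, and to the description of canonical modules of semigroup rings \cite{TH}.

In Section 5 we apply the formula to a lex-segment ideal $L$ of height $g\ge2$ generated in degree $\delta\ge2$. We obtain $\core(L)=L\,\m^{d(\delta-2)+g-\delta+1}$. This was conjectured in \cite{FMPU}, where one inclusion and many cases are proved; for quadrics see also \cite{Sm}.

One would like a formula of the same shape for every monomial ideal, perhaps with finitely many special reductions in place of $K$. Section 6 shows that none exists. We first show that $G_\ell$ cannot be dropped and that $\ell-2$ cannot be lowered. We then exhibit a monomial ideal whose core is not an intersection of finitely many reductions, and one whose core does not ascend along a flat local map of regular rings (Theorem~\ref{infinite}). This answers questions (ii) and (iv) in the introduction of \cite{CPU} in the negative. We do not determine the core of an arbitrary monomial ideal.

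\section{Preliminaries}

In this section we prove the vanishing theorem on which the paper is based. Let $R$ be Cohen--Macaulay and let $I$ be an ideal of height $g>0$.

The ideal $I$ satisfies $G_s$ if $\mu(I_\p)\le\hgt\p$ for all $\p\in V(I)$ with $\hgt\p<s$. A \emph{$j$-residual intersection} of $I$ is a proper ideal $K=(a_1,\ldots,a_j):I$ with $a_i\in I$ and $\hgt K\ge j\ge g$. It is \emph{geometric} if $\hgt(I+K)>j$. The ideal $I$ is \emph{weakly $s$-residually $S_2$} if $R/K$ satisfies $S_2$ for each geometric $j$-residual intersection $K$ with $j\le s$. This condition is empty for $s<g$.

Suppose that $R$ is local with infinite residue field, and that $I$ satisfies $G_s$ and is weakly $(s-2)$-residually $S_2$. We use the following facts.
\begin{itemize}
\item[(R1)] Both properties localize, and every $j$-residual intersection with $j<s$ is unmixed of height $j$ \cite[2.1(a),(b)]{CPU}.
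\item[(R2)] If $\mu(I)\le s$, then $I$ is generated by a d-sequence; see \cite[3.6(b)]{CEU} and the proof of \cite[2.1(e)]{CPU}.
\item[(R3)] The Rees algebra $\cR$ of an ideal generated by a d-sequence has regularity zero, that is, $H^i_{\cR_+}(\cR)_n=0$ for $n>-i$ \cite{Tr}.
\end{itemize}

\begin{Proposition}\label{vanishing}
Let $R$ and $I$ be as above and let $s\ge2$. Let $\z$ be an ideal of height at least $s$ such that $\mu(I_\p)\le s$ for all $\p$ in $U=\Spec R\setminus V(\z)$. Let $\pi:Y\to U$ be the blowup of $U$ along $I$. Then
\[H^0(Y,\cO)=R\qquad\text{and}\qquad H^i(Y,\cO(-i))=0\quad\text{for } 1\le i\le s-2.\]
\end{Proposition}

\begin{proof}
By (R1)--(R3) we have $\pi_*\cO_Y=\cO_U$, $\pi_*\cO_Y(1)=I\cO_U$, and
\begin{equation}\label{reg}
R^i\pi_*\cO_Y(n)=0\qquad\text{for } i\ge1,\ n\ge-i .
\end{equation}
Regard elements $a_1,\ldots,a_j$ of $I$ as sections of $\cO(1)$, and let $Y_j\subset Y$ be their zero scheme. Let $E$ be the exceptional divisor. Call the sequence \emph{admissible} if each $a_i$ is nonzero at all associated points of $Y_{i-1}$ and of $E\cap Y_{i-1}$.

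For every $N$ the ideal $\z^NI$ generates $\cO_Y(1)$. It is not a finite union of proper subideals, because the residue field is infinite. Hence any admissible sequence can be extended by an element of $\z^NI$. For admissible sequences there are exact sequences
\begin{equation}\label{ses}
0\longrightarrow\cO_{Y_j}(n-1)\xrightarrow{a_{j+1}}\cO_{Y_j}(n)\longrightarrow\cO_{Y_{j+1}}(n)\longrightarrow0 .
\end{equation}
Induction on $j$ shows that \eqref{reg} holds for $Y_j$, that $\cO_U\to\pi_*\cO_{Y_j}$ is surjective, and that $\pi_*\cO_{Y_j}(1)$ is the sheaf of $I/(a_1,\ldots,a_j)$. As $I$ generates $\cO(1)$, it follows that $\pi_*\cO_{Y_j}$ is the sheaf of $R/K_j$, where $K_j=(a_1,\ldots,a_j):I$.

We claim that $R\to H^0(Y_j,\cO)$ is surjective for $j\le s-2$. A prime $\p\in U$ containing $K_j$ is the image of a point $y\in Y_j$. Since $\pi$ is birational, $\hgt\p\ge\dim\cO_{Y,y}\ge j$. If $\p$ also contains $I$, then $y\in E$ and $\dim\cO_{Y,y}\ge j+1$. Primes outside $U$ have height at least $j+2$.

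Thus $K_j$ is the unit ideal, a complete intersection of height $j<g$, or a geometric $j$-residual intersection. In the last two cases $R/K_j$ satisfies $S_2$ and $K_j$ is unmixed of height $j$. So $\z$ has grade at least two on $R/K_j$, and the claim follows. For $j=0$ we obtain $H^0(Y,\cO)=R$.

We now prove, by induction on $i\ge1$, that $H^i(Y_j,\cO(-i))=0$ for every admissible sequence with $i+j\le s-2$. By \eqref{reg} for $Y_j$, this module vanishes after inverting any element of $\z$. So a given element $\xi$ of it is killed by some $\z^N$. Extend the sequence by $a_{j+1}\in\z^NI$. Then $a_{j+1}\xi=0$ in $H^i(Y_j,\cO(1-i))$. By \eqref{ses}, $\xi$ comes from the cokernel of
\[H^{i-1}(Y_j,\cO(1-i))\longrightarrow H^{i-1}(Y_{j+1},\cO(1-i)).\]
This cokernel is zero, by the claim if $i=1$ and by induction if $i>1$.
\end{proof}

\section{General reductions}

\begin{Discussion}\label{setup}
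From now on $R=k[x_1,\ldots,x_d]$ with $k$ infinite, $\m=(x_1,\ldots,x_d)$, and $I$ is a monomial ideal with minimal monomial generators $f_1,\ldots,f_n$. Write $\ell$ for the analytic spread of $I_\m$. We assume $\ell\ge2$, since otherwise $I$ is principal.

Let $\cR=R[It]$ and $\pi:X=\Proj\cR\to\Spec R$. Elements of $I$ generate a reduction exactly when they have no common zero as sections of $\cO_X(1)$. The locus where the fibers of $\pi$ have dimension at least $\ell$ is closed, is stable under the torus, and misses the origin. It is therefore empty, and $\ell(I_\n)\le\ell$ for every maximal ideal $\n$.

Let $J$ be generated by $\ell$ general $k$-linear combinations of the $f_j$, and put
\[K=JR_\m\cap R .\]
For zero-dimensional $I$ this is the general locally minimal reduction of \cite{PUV}. As in \cite{RS,CPU} we also use the generic ideal. Let $T=R[z_{ij}]$, let $\cJ\subset T$ be generated by $\sum_jz_{ij}f_j$ for $1\le i\le\ell$, and put
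\[C=\cJ T_{\m T}\cap R\subset I .\]
The ideals $\core(I)$, $\core(I_\m)\cap R$ and $C$ are stable under the torus, hence monomial.
\end{Discussion}

The first lemma needs no residual conditions; compare \cite[Section 4]{FMPU}.

\begin{Lemma}\label{generic}
With notation as in \ref{setup},
\[\core(I)\subset\core(I_\m)\cap R\subset\mono(K)\subset C .\]
\end{Lemma}

\begin{proof}
Let $J'\subset I$ be any ideal with $J'_\m$ a reduction of $I_\m$. Then $J'+\m^NI$ is a reduction of $I$ for every $N$. Krull's intersection theorem gives the first inclusion. The second holds because $J_\m$ is a reduction of $I_\m$.

For the third, let $(x_i^{b_i}\mid i\in\sigma)$ be an irreducible component of $C$. Put $h=\prod_{i\in\sigma}x_i^{b_i-1}$ and $u=\prod_{i\notin\sigma}x_i$. A monomial ideal lies in this component if and only if it contains none of the monomials $hu^N$.

Choose $N$ so large that $u$ is regular on the submodule $M$ of $T/\cJ$ generated by $hu^N$. Since $hu^N\notin C$, we have $M/\m M\cong k[z_{ij}]$. By generic freeness, $(T/\cJ)/M$ and $M/uM$ are flat over a dense open subset of $\Spec k[z_{ij}]$. At a rational point of this subset, $M$ specializes to a submodule of $R/J$ on which $u$ is regular and which is nonzero at $\m$. Hence $K$ contains no multiple of $h$ by a power of $u$.
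\end{proof}

\begin{Assumptions}\label{assume}
In the setting of \ref{setup}, assume that $I_\m$ satisfies $G_\ell$ and is weakly $(\ell-2)$-residually $S_2$. Put $\z=\m$ if $\ell=d$ and $\z=\operatorname{Fitt}_\ell(I)$ otherwise. Let $Y=X\setminus\pi^{-1}(V(\z))$.
\end{Assumptions}

Let $B$ be a flat Noetherian $R$-algebra, and let $a=a_1,\ldots,a_\ell$ generate a reduction of $IB$. The open sets $D_+(a_it)$ cover $X\times_RB$, so there is a \v Cech class
\[\eta_a=\left[\frac{1}{(a_1t)\cdots(a_\ell t)}\right]\in H^{\ell-1}(X,\cO(-\ell))\otimes_RB .\]
If $f\in(a)$, then $ft\cdot\eta_a=0$. The converse holds in a strong form.

\begin{Lemma}\label{embed}
With assumptions as in \ref{assume}, the map $f\mapsto ft\cdot\eta_a$ induces an embedding
\[IB/(a)\hookrightarrow H^{\ell-1}(Y,\cO(1-\ell))\otimes_RB .\]
\end{Lemma}

\begin{proof}
The modules $H^0(Y,\cO)/R$ and $H^i(Y,\cO(-i))$ for $1\le i\le\ell-2$ are $\Z^d$-graded. They vanish at $\m$ by Proposition~\ref{vanishing}, so they vanish. This persists after tensoring with $B$. On $Y\times_RB$ the Koszul complex of $a$,
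\[0\to\cO(1-\ell)\to\cdots\to\cO(-1)^{\binom\ell2}\to\cO^\ell\to\cO(1)\to0,\]
is exact. Let $Z_i$ be the kernel at the term $\cO(1-i)^{\binom\ell i}$, so that $Z_{\ell-1}\cong\cO(1-\ell)$. The vanishing gives injections
\[IB/(a)\subset H^0(\cO(1))/(a)\hookrightarrow H^1(Z_1)\hookrightarrow\cdots\hookrightarrow H^{\ell-1}(Z_{\ell-1}).\]
Their composite is $f\mapsto\pm ft\cdot\eta_a$.
\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{main}
With assumptions as in \ref{assume},
\[\core(I)=\core(I_\m)\cap R=\mono(K).\]
Moreover, if $B$ is a flat local Noetherian $R$-algebra and $a_1,\ldots,a_\ell$ generate a reduction of $IB$, then $\core(I)B\subset(a_1,\ldots,a_\ell)$.
\end{Theorem}

\begin{proof}
Let $f\in C$, and let $B$ and $a$ be as in the statement. Write $a_i=\sum_j\lambda_{ij}f_j$. Map $T$ to $B$ by $z_{ij}\mapsto\lambda_{ij}$, and let $Q$ be the preimage of the maximal ideal. The generators of $\cJ$ have no common zero on the fiber of $X\times_RT$ over $Q$, since this can be tested over the residue field of $B$. So $\cJ T_Q$ is a reduction of $IT_Q$. By Lemma~\ref{embed},
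\[(IT/\cJ)_Q\hookrightarrow H'\otimes_RT_Q,\qquad\text{where } H'=H^{\ell-1}(Y,\cO(1-\ell)).\]

Since $H'$ is $\Z^d$-graded, its associated primes lie in $\m$. Hence the associated primes of $H'\otimes_RT$ lie in $\m T$, and every element of $T\setminus\m T$ is regular on $(IT/\cJ)_Q$. Some such element multiplies $f$ into $\cJ$. Therefore $f\in\cJ T_Q$, and so $f\in(a)$.

Every reduction of $I$, localized at a maximal ideal $\n$, contains a reduction of $I_\n$ generated by $\ell$ elements. Taking $B=R_\n$ gives $C\subset\core(I)$. Now apply Lemma~\ref{generic}.
\end{proof}

\begin{Corollary}
Let $I$ be a monomial ideal of height $g$. Suppose that $\ell=g$, or that $\ell=g+1$ and $I$ is a complete intersection at its minimal primes of height $g$. Then $\core(I)=\mono(K)$.
\end{Corollary}

\begin{proof}
The condition $G_\ell$ holds, and $\ell-2<g$.
\end{proof}

\section{A combinatorial formula}

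In this section we remove the general elements from Theorem~\ref{main}.

\begin{Discussion}\label{faces}
Let $P$ be the Newton polyhedron of $I$. For a face $G$ of $P$, let $\cR_G$ be obtained from $\cR$ by inverting all $x^\nu t$ with $x^\nu\in I$ and $\nu\in G$. Then $U_G=\Spec[\cR_G]_0$ is open in $X$, and $\Gamma(U_G,\cO(j))=[\cR_G]_j$.

The monomials that do not vanish at a point $y\in X$ determine a face $G(y)$. One has $y\in U_G$ if and only if $G\subset G(y)$, and $y$ lies over $\m$ if and only if $G(y)$ is compact. In particular, the largest dimension of a compact face is $\ell-1$.

Below, $F$ always denotes a compact face of dimension $\ell-1$. We attach the following data to it.
\begin{itemize}
\item $A_F$ is the set of exponents of monomials of $I$ that lie on $F$, and $L_F=\Z A_F$. This lattice has rank $\ell$.
\item $v_F$ is a linear form with positive coefficients that equals $1$ on $F$ and exceeds $1$ on $P\setminus F$.
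\item $\gamma_F=g_1+\cdots+g_\ell$, where the $g_i\in A_F$ generate a subgroup of $L_F$ whose index is finite and nonzero in $k$.
\end{itemize}
Such $g_i$ exist because $A_F$ spans $L_F\otimes k$, and any choice will do. The point $\gamma_F/\ell$ lies in the relative interior of $F$. Hence $\cR_F$ is obtained from $\cR$ by inverting $x^{\gamma_F}t^\ell$.

The letter $q$ denotes any positive integer if $\operatorname{char}k=0$, and a power $p^e$ if $\operatorname{char}k=p>0$. Let $I(q)$ be the ideal generated by all $(b_1\cdots b_\ell)^{q-1}$ with $b_i\in I$. Since $k$ is infinite, the multinomial theorem gives
\[I(q)=I^{\ell(q-1)}\qquad\text{or}\qquad I(q)=\prod_{i=0}^{e-1}\bigl(I^{\ell(p-1)}\bigr)^{[p^i]},\]
respectively. The second ideal is the $\ell$th power of the Frobenius power $I^{[q-1]}$ of \cite{HTW}.
\end{Discussion}

We compute cohomology by a variant of Ishida's complex \cite[Section 6.2]{BH}. Orient the faces of $P$. For a quasi-coherent sheaf $\cF$ on $X$, form the cellular cochain complex whose $i$th term is $\bigoplus_{\dim G=i}\Gamma(U_G,\cF)$. The unbounded faces give a subcomplex $D^\bullet(\cF)$, and the compact faces give the quotient $C^\bullet(\cF)$.

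\begin{Lemma}\label{cellular}
One has $H^i(C^\bullet(\cF))=H^i(X,\cF)$ and $H^{i+1}(D^\bullet(\cF))=H^i(X\setminus\pi^{-1}(\m),\cF)$. Up to sign, the connecting homomorphism is the restriction map.
\end{Lemma}

\begin{proof}
Both complexes are exact functors of $\cF$. An injective quasi-coherent sheaf is a direct sum of injective hulls of residue fields of points $y$. For such a hull, $\Gamma(U_G,\cF)$ is one fixed module if $G\subset G(y)$, and is zero otherwise.

So $C^\bullet(\cF)$ is the cochain complex of the union of the compact faces of $G(y)$, which is contractible. Likewise $D^{\bullet+1}(\cF)$ is the cochain complex of $G(y)\cap\{|\beta|=r\}$ for $r\gg0$. This set is a polytope, and it is empty exactly when $y$ lies over $\m$. The two identifications therefore hold on injectives, and hence in general by the universality of $\delta$-functors. The last assertion is clear for $i=0$, and it follows for all $i$ in the same way.
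\end{proof}

Thus the $\cR$-module $H=\bigoplus_jH_j$, with $H_j=H^{\ell-1}(X,\cO(j))$, has the presentation
\[\bigoplus_{G\text{ compact},\ \dim G=\ell-2}\cR_G\longrightarrow\bigoplus_F\cR_F\longrightarrow H\longrightarrow0 .\]
Each $H_j$ is a finite $\Z^d$-graded $R$-module. Write $[x^\beta t^j]_F$ for the class of $x^\beta t^j\in\cR_F$.

The vanishing of such a class is a combinatorial condition. Let $\Delta$ be the complex of compact faces, and let $\Delta'$ be the subcomplex of those $G$ with $x^\beta t^j\notin\cR_G$. Then $[x^\beta t^j]_F=0$ if and only if the cochain dual to $F$ is zero in $H^{\ell-1}(\Delta,\Delta';k)$.

We need two lemmas about a single face. The first is arithmetic.

\begin{Lemma}\label{digits}
If $\gamma\in L_F$ and $v_F(\gamma)=\ell$, then $x^{q\gamma_F-\gamma}\in I(q)$ for $q\gg0$.
\end{Lemma}

\begin{proof}
Let $M$ be the index of $\sum\Z g_i$ in $L_F$. Since $v_F(\gamma_F-\gamma)=0$, we can write $\gamma_F-\gamma=\sum_{\alpha\in A_F}c_\alpha(\alpha-g_1)$ with $c_\alpha\in\Z$. Choose $n_\alpha\ge0$ with $n_\alpha\equiv c_\alpha$ modulo $M$. Reading indices modulo $\ell$, we obtain
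\[\gamma_F-\gamma=\sum_\alpha n_\alpha(\alpha-g_1)+\sum_{i=1}^\ell m_i(g_{i+1}-g_i)\]
for some $m_i\in\Z$. We may add a common constant to the $m_i$, and so assume $m_i\ge0$.

In characteristic $p$ we choose more carefully. As $M$ is prime to $p$, we can take each $n_\alpha$ to be a sum of powers $p^r\equiv1$ modulo $M$, with no power used twice anywhere. We then adjust the constant so that $m_1$ is a still larger power of $p$.

For $q\gg0$, the vector $q\gamma_F-\gamma$ is the sum of
\[\Bigl(q-1-m_1-\sum n_\alpha\Bigr)g_1+m_1g_2+\sum n_\alpha\alpha\]
and the vectors $(q-1-m_i)g_i+m_ig_{i+1}$ for $2\le i\le\ell$. In each of these $\ell$ vectors the coefficients are nonnegative and add up to $q-1$. In characteristic $p$ they do so without carries. The assertion follows from the description of $I(q)$.
\end{proof}

Let $S=k[L_F\cap\mathbb R_{\ge0}F]$, graded by $v_F$. This ring is Cohen--Macaulay of dimension $\ell$. Its canonical module $\omega$ is spanned by the monomials in the relative interior of the cone \cite[6.3.5]{BH}. The next proof uses a relation of Euler--Jacobi type \cite{Kh}. Related arguments for reduced fiber rings appear in \cite{FPU}.

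\begin{Lemma}\label{residue}
If $\bar a_1,\ldots,\bar a_\ell$ are general linear combinations of the $x^\alpha$ with $\alpha\in A_F$, then $x^{\gamma_F}\notin(\bar a_1,\ldots,\bar a_\ell)\omega$.
\end{Lemma}

\begin{proof}
For systems of parameters $\bar a$ of degree one, the dimension of $[\omega/(\bar a)\omega]_\ell$ is constant. So the condition is open. We may assume that $k$ is algebraically closed and need only find one such system.

The $x^\alpha$ define a finite map from $\Proj S$ to projective space. It embeds the open torus, because $A_F$ generates $L_F$. By Bertini's theorem, general $\bar a_1,\ldots,\bar a_{\ell-1}$ cut out reduced points $P_1,\ldots,P_r$, all in the torus. We lift these points to $\Spec k[L_F]$.

Put $S'=S/(\bar a_1,\ldots,\bar a_{\ell-1})$. The space $[\omega\otimes_SS']_{\ell-1}=[\omega_{S'}]_0$ is dual to $H^1_{S'_+}(S')_0=k^r/k$, so it has dimension $r-1$. Hence there are scalars $c_i$, not all zero, with $\sum c_iw(P_i)=0$ for every $w\in\omega_{\ell-1}$. If $x^{\gamma_F}\in(\bar a)\omega$, it follows that
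\[\sum_ic_i\,\frac{x^{\gamma_F}(P_i)}{\bar a_\ell(P_i)}=0 .\]
The $\bar a_\ell(P_i)$ are pairwise nonproportional linear forms in the coefficients of $\bar a_\ell$, so their reciprocals are linearly independent. Since $x^{\gamma_F}(P_i)\ne0$, the equation fails for general $\bar a_\ell$.
\end{proof}

\begin{Theorem}\label{formula}
With assumptions as in \ref{assume}, let $q\gg0$. A monomial $x^\alpha\in I$ belongs to $\core(I)$ if and only if
\[[x^{\alpha+\mu-q\gamma_F}t^{1-\ell}]_F=0\qquad\text{for every $F$ and every } x^\mu\in I(q).\]
\end{Theorem}

\begin{proof}
Let $N_q\subset H_{-\ell}$ be the submodule spanned by the classes $[x^{\mu-q\gamma_F}t^{-\ell}]_F$ with $x^\mu\in I(q)$. For $q\le q'$ one has $x^{(q'-q)\gamma_F}I(q)\subset I(q')$. So the $N_q$ increase, and they stabilize at a module $N$. We prove two statements:
\begin{itemize}
\item[(a)] $\eta_a\in N_\m$ for every minimal reduction $(a)$ of $I_\m$;
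\item[(b)] $ft\cdot N=0$ for every monomial $f\in\core(I)$.
\end{itemize}
Statement (b) is one implication of the theorem. Conversely, suppose $f\in I$ and $ft\cdot N=0$. By (a) and Lemma~\ref{embed}, $f$ lies in every minimal reduction of $I_\m$. Hence $f\in\core(I)$ by Theorem~\ref{main}.

In characteristic $p$, let $\Phi_q:H_j\to H_{qj}$ be the Frobenius map. It raises cellular representatives and \v Cech representatives to their $q$th powers.

\smallskip
\emph{Proof of} (a). In characteristic zero the monomials $x^{\mu-q\gamma_F}t^{-\ell}$ span $[\cR_F]_{-\ell}$, so $N=H_{-\ell}$.

In characteristic $p$, write $\eta_a$ as a finite $R_\m$-linear combination of classes $[x^{-\gamma}t^{-\ell}]_F$. We have
\[\eta_a=(a_1t\cdots a_\ell t)^{q-1}\,\Phi_q(\eta_a).\]
So for each $q$, the class $\eta_a$ is an $R_\m$-linear combination of classes $[x^{\mu-q\gamma}t^{-\ell}]_F$ with $x^\mu\in I(q)$. Here the pairs $(\gamma,F)$ range over a fixed finite set. Since $x^{-\gamma}t^{-\ell}\in\cR_F$, we have $v_F(\gamma)\le\ell$, and equality forces $\gamma\in L_F$.

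If $v_F(\gamma)=\ell$, Lemma~\ref{digits} gives a $q'$ with $x^{q'\gamma_F-\gamma}\in I(q')$. Then
\[x^{\mu+q(q'\gamma_F-\gamma)}\in I(q)I(q')^{[q]}=I(qq'),\]
so the corresponding class lies in $N$.

If $v_F(\gamma)<\ell$, then $v_F(\mu-q\gamma)\ge q(\ell-v_F(\gamma))-\ell$, which tends to infinity with $q$. As $H_{-\ell}$ is finite and graded, the corresponding class lies in $\m^rH_{-\ell}$ for any given $r$ once $q$ is large.

Thus $\eta_a\in(N+\m^rH_{-\ell})_\m$ for all $r$. Krull's intersection theorem gives (a).

\smallskip
\emph{Proof of} (b). Let $(a)$ be a minimal reduction of $I_\m$, and let $b_1,\ldots,b_\ell\in I$. Over $B=R_\m[[s_1,\ldots,s_\ell]]$ the elements $a_i+s_ib_i$ generate a reduction of $IB$. By Theorem~\ref{main} we have $f=\sum u_i(a_i+s_ib_i)$ with $u_i\in B$. Multiply this equation by
\[\prod_{i=1}^\ell\ \sum_{r=0}^{q-1}a_i^{q-1-r}(-s_ib_i)^r\]
and compare the coefficients of $(s_1\cdots s_\ell)^{q-1}$. This yields
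\[f\,(b_1\cdots b_\ell)^{q-1}\in(a_1^q,\ldots,a_\ell^q)\,I_\m^{(\ell-1)(q-1)}.\]
Hence, for every $q$,
\begin{equation}\label{kill}
ft\cdot I(q)t^{\ell(q-1)}\cdot\left[\frac1{(a_1t\cdots a_\ell t)^q}\right]=0\qquad\text{in } H_\m .
\end{equation}
In characteristic zero, the classes that $ft$ multiplies in \eqref{kill} generate $(H_{-\ell})_\m$ as $q$ varies. So $ft\cdot H_{-\ell}=0$, and we are done.

In characteristic $p$, fix $F$ and take the $a_i$ to be general linear combinations of the $f_j$. Expand $\eta_a$ in the $\m$-adic completion of $H_{-\ell}$, which is the product of the $\Z^d$-graded components. For $F'\ne F$ we have $v_{F'}(\gamma_F)>\ell$, so $x^{-\gamma_F}t^{-\ell}\notin\cR_{F'}$. The component of $\eta_a$ in degree $-\gamma_F$ is therefore $c\,[x^{-\gamma_F}t^{-\ell}]_F$ for some $c\in k$.

We claim that $c\ne0$. Consider the ring map $\cR\to S$ that sends $x^\nu t^j$ to $x^\nu$ if $v_F(\nu)=j$, and to $0$ otherwise. It induces a $\Z^d$-graded map $H_{-\ell}\to H^\ell_{S_+}(S)_{-\ell}$, which takes $\eta_a$ to $[1/\bar a_1\cdots\bar a_\ell]$. This last class generates $0:_{H^\ell_{S_+}(S)}(\bar a)$, whose orthogonal complement under graded local duality is $(\bar a)\omega$. By Lemma~\ref{residue} the class pairs nontrivially with $x^{\gamma_F}$. So it has a nonzero component in degree $-\gamma_F$, which proves the claim.

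The class in brackets in \eqref{kill} is $\Phi_q(\eta_a)$. Its component in degree $-q\gamma_F$ is $c^q[x^{-q\gamma_F}t^{-q\ell}]_F$. A monomial that kills a class kills each of its components, and $fI(q)$ is a monomial ideal. Thus \eqref{kill} gives (b).
\end{proof}

For maximal analytic spread the theorem becomes a colon formula. Let $W\subset k[x_1^{\pm1},\ldots,x_d^{\pm1}]$ be the $R$-module spanned by the $x^\beta$ such that $x^\beta t^{1-d}\in\cR_G$ for some unbounded facet $G$ of $P$.

\begin{Corollary}\label{maxspread}
In addition to the assumptions of \ref{assume}, suppose that $\ell=d$. Then for $q\gg0$,
\[\core(I)=I\cap\bigcap_F\,\bigl(x^{q\gamma_F}W:_RI(q)\bigr).\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{cellular} we have $H^{d-1}(Y,\cO(1-d))=k[x^{\pm1}]/W$, and restriction to $Y$ sends $[x^\beta t^{1-d}]_F$ to $\pm x^\beta$. So the right-hand side consists of the $f\in I$ for which $ft\cdot N$ restricts to zero. It contains $\core(I)$ by statement (b) of the preceding proof. The reverse inclusion follows from statement (a), Lemma~\ref{embed} and Theorem~\ref{main}.
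\end{proof}

\begin{Corollary}\label{zero}
Let $I$ be any $\m$-primary monomial ideal, with $d\ge2$. Then for $q\gg0$,
\[\core(I)=\bigcap_F\,(x_1^{q\gamma_{F,1}},\ldots,x_d^{q\gamma_{F,d}}):I(q).\]
\end{Corollary}

\begin{proof}
The assumptions of \ref{assume} hold. The unbounded facets lie in the coordinate hyperplanes, so $W$ is spanned by the $x^\beta$ with some $\beta_i\ge0$. By Corollary~\ref{maxspread} it remains to show that the right-hand side lies in $I$.

Here $Y$ is the punctured spectrum, and $H^{d-1}(Y,\cO(-d))=H^d_\m(R)$. An element of the right-hand side kills the image of $N$ in this module. Hence it kills $[1/a_1\cdots a_d]$ for any minimal reduction $(a)$ of $I_\m$. The annihilator of this class is $(a)R_\m\subset I_\m$.
\end{proof}

\begin{Remark}
In characteristic $p$, write $C_q$ for the right-hand side in Corollary~\ref{zero}. Flatness of the Frobenius map gives
\[C_{pq}=C_q^{[p]}:I^{d(p-1)} .\]
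So the core is reached as soon as two consecutive terms agree. For instance, let $I=(x^4,xy,y^4)$ and $p=2$. The vectors $\gamma_F$ are $(5,1)$ and $(1,5)$. Then $C_1=(x^5,xy,y^5)$ and $C_2=C_4=(x^5,x^2y,xy^2,y^5)=\core(I)$.
\end{Remark}

\section{Lex-segment ideals}

Let $L$ be generated by an initial segment of the monomials of degree $\delta$, in the lexicographic order with $x_1>\cdots>x_d$. By \cite[Section 6]{FMPU}, such an ideal satisfies $G_d$ and is weakly $(d-2)$-residually $S_2$.

\begin{Theorem}\label{lex}
If $\delta\ge2$ and $g=\hgt L\ge2$, then in every characteristic
\[\core(L)=L\,\m^{d(\delta-2)+g-\delta+1}.\]
\end{Theorem}

\begin{proof}
The ideal $L$ contains $x_g^\delta$, and it contains $x_i\m^{\delta-1}$ for $i<g$. Hence $\ell=d$ and there is a single compact facet $F$. We have $v_F(\beta)=|\beta|/\delta$, and $L_F$ consists of all $\beta$ with $|\beta|$ divisible by $\delta$. Put $D=d(\delta-2)+g$, and note that $D\ge\delta$. It suffices to show that $\core(L)$ contains every monomial of $L$ of degree greater than $D$ and none of degree $D$. We use Corollary~\ref{maxspread}.

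Let $x^\alpha\in L$ with $|\alpha|>D$. Let $x^\mu\in L(q)$ and $\beta=\alpha+\mu-q\gamma_F$. Then
\[|\beta|\ge|\alpha|-d\delta>g-2d .\]
Suppose that $x^\beta\notin W$. The facets in the coordinate hyperplanes show that $\beta_i\le-1$ for all $i$. If $g=d$, this is already a contradiction.

If $g<d$, then inverting $x_{g+1},\ldots,x_d$ turns $L$ into $(x_1,\ldots,x_{g-1},x_g^c)$ for some $c\ge1$. So the equation $\nu_1+\cdots+\nu_{g-1}+\nu_g/c=1$ defines an unbounded facet $G$. The ring $\cR_G$ contains $t^{-1}$. It also contains as units the elements $x_g^ct$, $x_it$ for $i<g$, and $x_j$ for $j>g$. Since $x^\beta t^{1-d}\notin\cR_G$, it follows that
\[\beta_1+\cdots+\beta_{g-1}+\lfloor\beta_g/c\rfloor\le-d .\]
As $\beta_g\le\lfloor\beta_g/c\rfloor$, we obtain $|\beta|\le-d-(d-g)$, again a contradiction. Thus $x^\alpha\in\core(L)$.

Now let $x^\alpha\in L$ with $|\alpha|=D$, and put $\theta=(d-g+1,1,\ldots,1)$. Then $|\alpha+\theta|=d\delta$. By Lemma~\ref{digits}, for $q\gg0$ there is an $x^\mu\in L(q)$ with $\alpha+\mu-q\gamma_F=-\theta$. So it suffices to show that $x^{-\theta}\notin W$.

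An unbounded facet $G$ is the locus where some nonzero linear form $v=\sum v_i\nu_i$ attains its minimum $b$ on $P$. Here all $v_i\ge0$ and some $v_j=0$. Every $x^\beta t^r\in\cR_G$ satisfies $v(\beta)\ge rb$. The monomials $x_ix_j^{\delta-1}$ and $x_g^\delta$ of $L$ show that $v_i\ge b$ for $i<g$ and that $v_g\ge b/\delta$. Therefore
\[v(\theta)\ge(d-g+1)b+(g-2)b+b/\delta=(d-1)b+b/\delta .\]
Also $v(\theta)>0$. In either case, $b>0$ or $b=0$, we get $v(-\theta)<(1-d)b$. Hence $x^{-\theta}t^{1-d}\notin\cR_G$.
\end{proof}

\section{Arbitrary monomial ideals}

In this section we show that the hypotheses of Theorem~\ref{main} are sharp, and that special reductions cannot replace them. Other examples with $\core(I)\ne\mono(K)$ are given in \cite{FM,FMPU}.

\begin{Discussion}\label{cyclic}
All our examples have $n=\ell+1$ generators. Let $B$ be a flat local extension of $R_\m$, and let $J$ be a minimal reduction of $IB$. Then $IB/J$ is cyclic. We identify it with a quotient ring $A$ of $B$ and write $\lambda_i\in A$ for the image of $f_i$. Each syzygy of the $f_i$ gives a relation among the $\lambda_i$.

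In two of the examples, $f_1,\ldots,f_4=xz,xw,yz,yw$, and $f_1f_4=f_2f_3$ is the only equation of the special fiber ring. Since $J$ is a reduction, $\lambda_1\lambda_4-\lambda_2\lambda_3$ is then a unit. The relations
\[y\lambda_1=x\lambda_3,\qquad y\lambda_2=x\lambda_4,\qquad w\lambda_1=z\lambda_2,\qquad w\lambda_3=z\lambda_4\]
give $x=y=z=w=0$ in $A$.

Conversely, a homomorphism from $I$ can be defined by prescribing the $\lambda_i$ and checking the syzygies between pairs of generators. In these two examples, if $(\lambda_1,\ldots,\lambda_4)=(1,0,0,1)$, its kernel is a reduction of $I$. Indeed, the kernel contains $f_2$, $f_3$ and $f_1-f_4$, over which $f_1$ is integral. It also contains an element of $f_i+Rf_1$ for every $i$.
\end{Discussion}

\begin{Example}
The condition $G_\ell$ cannot be dropped. Let
\[I=(f_1,\ldots,f_4)=(x^4,\ y^4,\ x^2yz,\ xy^3).\]
This ideal has height $2$ and $\ell=3$, so it is weakly $(\ell-2)$-residually $S_2$. For general $J$ the $\lambda_i$ are general scalars. The relations
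\[y\lambda_4=x\lambda_2,\qquad xz\lambda_4=y^2\lambda_3,\qquad yz\lambda_1=x^2\lambda_3\]
give $\lambda_3(\lambda_4^4-\lambda_1\lambda_2^3)x^2=0$. Hence $x^3y^3=x^2f_4\in\mono(K)$. But $x^3y^3$ does not lie in the reduction $(f_1,f_2,f_3)$.
\end{Example}

\begin{Example}
The number $\ell-2$ cannot be lowered to $\ell-3$; compare the example of Fouli and Morey \cite[4.8]{FM}. Let
\[I=(xz,\ xw,\ yz,\ yw,\ xu,\ uv).\]
This ideal has height $3$ and $\ell=5$, so it is weakly $(\ell-3)$-residually $S_2$. A prime of height at most $4$ that contains $I$ omits one of $x,y,z,w$. Inverting that variable turns $I$ into $(z,w,u)$, $(z,w,xu,uv)$ or $(x,y,uv)$. So $G_5$ holds.

For general $J$, the relations $u\lambda_1=z\lambda_5$ and $v\lambda_5=x\lambda_6$ give $u=v=0$ in $A$. Hence $\m I\subset\mono(K)$. On the other hand, $\lambda=(1,0,0,1,0,1)$ defines a homomorphism $I\to R/(x,y,z,w,u)$. Its kernel is a reduction that does not contain $vf_1$.
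\end{Example}

\begin{Theorem}\label{infinite}
Let $R=k[x,y,z,w,u,v]$,
\[I=(xz,\ xw,\ yz,\ yw,\ xuv,\ u^2v,\ xv^2),\qquad f=xuv^2 .\]
Let $R'=R[s]$, $\m'=(\m,s)$ and $I'=IR'$.
\begin{itemize}
\item[(a)] One has $f\in\core(I_\m)$, but $s^Nf\notin\core(I'_{\m'})$ for every $N\ge0$. In particular, $\core(I_\m)R'_{\m'}\not\subset\core(I'_{\m'})$.
\item[(b)] Every reduction of $I'_{\m'}$ contains $s^Nf$ for some $N$. Hence for any finitely many reductions $J_1,\ldots,J_r$ of $I'_{\m'}$,
\[\core(I'_{\m'})\cap R'\subsetneq\bigcap_{i=1}^r\mono(J_i\cap R').\]
\item[(c)] Neither $\core(I'_{\m'})$ nor $\core(I')$ is an intersection of finitely many reductions.
\end{itemize}
\end{Theorem}

\begin{proof}
Give $z,w$ weight $2$ and the other variables weight $1$. The generators $f_1,\ldots,f_7$ then all have weight $3$, and their exponents span a lattice of rank $6$. So the special fiber ring is $k[f_1,\ldots,f_7]$, with the single equation $f_1f_4=f_2f_3$, and \ref{cyclic} applies.

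Let $B$ be $R_\m$ or $R'_{\m'}$, and let $J$ be a minimal reduction of $IB$. In $A$ we have $x=y=z=w=0$, and $\lambda_1$ or $\lambda_2$ is a unit. The syzygies of $f_1,f_2$ with $f_5,f_7$ show that $uv$ and $v^2$ kill both $\lambda_1$ and $\lambda_2$. Hence $\m v=0$ in $A$. The two syzygies
\begin{equation}\label{two}
uf_5=xf_6,\qquad vf_5=uf_7
\end{equation}
give $u\lambda_5=0$ and $v\lambda_5=u\lambda_7$. Therefore $v\lambda_5^2=0$.

The image of $f=vf_5$ in $A$ is $v\lambda_5$. If $\lambda_5\in\m A$, then $f\in J$. Otherwise $\lambda_5$ is congruent modulo $\m A$ to a unit times $s^N$, where $N=0$ if $B=R_\m$. The image of $s^Nf$ is then a unit times $v\lambda_5^2$, so $s^Nf\in J$. This proves the first assertions of (a) and (b).

Now fix $N\ge1$. Make $A_N=k[s,v]/(v^2,s^{2N}v)$ an $R'$-algebra by sending $x,y,z,w$ to $0$ and $u$ to $s^Nv$. We claim that
\[\lambda=(1,0,0,1,s^N,0,1)\]
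defines a homomorphism $\psi:I'\to A_N$. Every nonconstant monomial of $R$ other than $u$ and $v$ is zero in $A_N$. The only syzygies between two generators that have $u$ or $v$ as a coefficient are those in \eqref{two}. They are respected, since $us^N=0$ and $vs^N=u$ in $A_N$.

By \ref{cyclic}, the kernel of $\psi$ is a reduction of $I'$. Moreover $\psi(s^{N-1}f)=s^{2N-1}v$, which is nonzero locally at $\m'$. This completes the proof of (a). The rest of (b) and the local statement in (c) follow.

Finally, by (b), a finite intersection of reductions of $I'$ contains $hs^Nf$ for some $N$ and some $h\notin\m'$. If this intersection were the monomial ideal $\core(I')$, it would contain $s^Nf$. The kernels just constructed rule this out.
\end{proof}

\end{document}
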